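# A short proof of the sharp buckling–Dirichlet inequality in dimensions 2 to 47

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Sun and Zhang recently proved that, for $2\le n\le47$, the ball minimizes the ratio of the first clamped buckling eigenvalue to the first Dirichlet eigenvalue. This implies the Pólya–Szegő buckling conjecture in those dimensions. Most of their proof verifies, separately on many ranges of dimensions, that a certain quadratic form is nonnegative. We give a short, self-contained proof. The main new step writes the correction profile in terms of the difference of two Bessel energies, after which all the relevant residues have the same sign.

## 1. Introduction

For an open set $\Omega\subset\mathbb R^n$ with $0<|\Omega|<\infty$, let
$$
\Lambda_1(\Omega)=\inf_{0\ne U\in H_0^2(\Omega)}\frac{\int(\Delta U)^2}{\int|\nabla U|^2},\qquad
\lambda_1(\Omega)=\inf_{0\ne F\in H_0^1(\Omega)}\frac{\int|\nabla F|^2}{\int F^2}.
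$$
Write $j_{\nu,l}$ for the $l$th positive zero of the Bessel function $J_\nu$.

**Theorem.** *Let $2\le n\le47$. For every such $\Omega$,*
$$
\Lambda_1(\Omega)\ge\frac{j_{n/2,1}^2}{j_{n/2-1,1}^2}\,\lambda_1(\Omega),
$$
*with equality for balls.*

**Corollary.** *In these dimensions, $\Lambda_1(\Omega)\ge\Lambda_1(\Omega^*)$, where $\Omega^*$ is a ball of the same volume. Equality holds if and only if $\Omega$ is a ball minus a relatively closed set of zero $H^2$ capacity.*

### Previous results

The planar volume inequality was conjectured by Pólya and Szegő [9]. Szegő [11] proved it when a first eigenfunction has one sign. Ashbaugh and Laugesen [3] proved it in every dimension up to a factor that tends to $1$ as $n\to\infty$.

Tang and Zhang [12] announced the theorem for $n=2$. They introduced a calibration: a Dirichlet trial function $|\nabla U|f(U/|\nabla U|)$, together with two divergence terms that reduce the problem to the sign of a quadratic form in $D^2U$. Dai, Sun and Zhang [5] extended it to higher dimensions and proved the theorem and corollary as stated. They also showed that this calibration fails for $n\ge48$. To our knowledge theirs is the only previous proof of the full theorem. Suragan [10] uses a similar calibration for the vibrating plate.

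### What is new

We use the same calibration and obtain the same range of dimensions. What is new is the proof that the quadratic form is nonnegative, which takes up most of [5].

1. **Coefficient signs.** The correction profile $G$ must be shown to have nonpositive nonconstant Taylor coefficients. In [5] this is done separately for $n=2$, for $n=3$, for $n=4,5$, and on four further blocks of dimensions, mostly by comparing one residue with an infinite tail of unknown sign. We use the splitting (4) below. One part is controlled by a product formula, and the residues of the other all have one sign. No tail estimate is needed, and the conclusion holds for every $n\ge2$.

2. **The radial multiplier.** In [5] the coupling coefficient $d$ is shown to be positive, using two ranges of dimensions and a subdivision of the radius. We bound only $|d|$. For this, one elementary integral estimate suffices.

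3. **The determinant.** In [5] there are five ranges of dimensions, four of which need polynomial positivity certificates. We use a single comparison with a power of the radius.

Numerical input enters twice: a two-column recurrence table for $n=47$, and one check with tabulated values of $J_0,J_1$ for $n=2$.

Besides the calibration and its Lipschitz extension, we take several ideas from [5]: the use of residues, the product formula and endpoint derivatives of the function $A$, the monotonicity of $W(q_l)/W(k_l)$, the form of the bound (13), and the equality argument. All are proved here. We quote only classical Bessel theory [8, Chapter 10], Elbert's concavity theorem [7], and, for the corollary, three published results stated in Section 7.

## 2. Radial profiles

Put
$$
m=n-1,\quad \nu=\tfrac n2-1,\quad q_l=j_{\nu,l},\quad k_l=j_{\nu+1,l},\quad q=q_1,\quad k=k_1,\quad \gamma=k^2-q^2 .
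$$
The zeros interlace: $q_l<k_l<q_{l+1}$. Define
$$
\phi(r)=C_0r^{-\nu}J_\nu(qr),\qquad p(r)=C_1r^{-\nu}J_{\nu+1}(kr),\qquad u(r)=\int_r^1p,
$$
with constants chosen so that $\phi'(1)=p'(1)=-1$. These functions are positive on $(0,1)$, and
$$
(r^m\phi')'=-q^2r^m\phi,\qquad (r^mp')'=-\Big(k^2-\frac m{r^2}\Big)r^mp. \tag{1}
$$
On the unit ball, $\phi(|x|)$ is the first Dirichlet eigenfunction, with eigenvalue $q^2$, and $u(|x|)$ is a buckling eigenfunction with eigenvalue $k^2$.

We use the variables
$$
y=r^2,\qquad h=1-y,\qquad L=\frac{1-y}{1+y}.
$$
Primes on radial profiles denote derivatives in $r$; other derivatives are written as subscripts. With $\rho_l=q_l/q$ and $\kappa_l=k_l/k$, the Bessel products read
$$
\phi=\phi(0)\prod_{l\ge1}\Big(1-\frac y{\rho_l^2}\Big),\qquad p=p'(0)\,r\prod_{l\ge1}\Big(1-\frac y{\kappa_l^2}\Big). \tag{2}
$$

### The energies and the correction profiles

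The functions $v_0=r^{m/2}\phi$ and $v_1=r^{m/2}p$ solve $v_i''+V_iv_i=0$, where
$$
V_0=q^2-\frac{m(m-2)}{4r^2},\qquad V_1=k^2-\frac{m(m+2)}{4r^2},\qquad V_1-V_0=\gamma-\frac m{r^2}.
$$
Their energies $E_i=(v_i')^2+V_iv_i^2$ satisfy $E_i(1)=1$ and $E_i'=V_i'v_i^2$. Set $Z=(E_1-E_0)/m$. Then
$$
Z(1)=0,\qquad Z'=\frac{(m+2)v_1^2-(m-2)v_0^2}{2r^3}. \tag{3}
$$
Define
$$
f=\frac\phi p,\qquad G=\frac{1-f^2}2-\frac{r^2Z}{v_1^2}, \tag{4}
$$
and
$$
A=rf,\qquad B=\frac{pp'-\phi\phi'}{p^2},\qquad b=B+\frac{mG}r .
$$
Since $E_i=-v_i^2(\log v_i)''$, we also have
$$
\frac{mG}{r^2}=(\log p)''-f^2(\log\phi)''. \tag{5}
$$
Up to normalization, (5) is the definition of $G$ in [5].

Differentiate $B=(\log p)'-f^2(\log\phi)'$ using (5), and differentiate $r^{m-2}p^2G=\frac12r^{m-2}(p^2-\phi^2)-Z$ using (3). The results are
$$
B'=\frac{mG}{r^2}-\frac{2f'\phi'}p,\qquad G'+\Big(\frac{2p'}p+\frac{m-2}r\Big)G=B-\frac2r. \tag{6}
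$$

### The endpoints

By (2) and (5), the functions $A$, $G$ and $rb$ are even and analytic at $r=0$.

Near $r=1$ put $\varepsilon=r-1$. The equation for $v_i$ gives
$$
-v_i=\varepsilon-\tfrac16V_i(1)\varepsilon^3-\tfrac1{12}V_i'(1)\varepsilon^4+O(\varepsilon^5).
$$
Hence
$$
f=1+\frac{\gamma-m}6\varepsilon^2+\frac m6\varepsilon^3+O(\varepsilon^4),\qquad Z=\frac23\varepsilon^3+O(\varepsilon^4).
$$
So $f$, $G$ and $b$ are analytic at $r=1$. Since $B=(1-f^2)p'/p-ff'$, we obtain
$$
b(1)=G(1)=0,\qquad G_y(1)=-\tfrac13. \tag{7}
$$
Finally, $h^2=4r\varepsilon^2+\varepsilon^4$ gives $A=\sqrt{1-h}+\frac{\gamma-m}{24}h^2-\frac m{48}h^3+O(h^4)$. Thus
$$
A(1)=1,\quad A_y(1)=\frac12,\quad M:=A_{yy}(1)=\frac{\gamma-m-3}{12},\quad A_{yyy}(1)=\frac{m+3}8. \tag{8}
$$

### The coordinate $s=u/p$

**Lemma 1.** *The function $s=u/p$ is a decreasing diffeomorphism of $(0,1)$ onto $(0,\infty)$. The multiplier $c=-s/(rs')$ satisfies $L\le c\le1$. If $n\le47$, then also $cy\le\frac32h$.*

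*Proof.* Write $p=rH(y)$. For $l\ge2$ put $\beta_l=h/(\kappa_l^2-y)\in(0,1)$, and let $\beta=\sum_{l\ge2}\beta_l$. By (2), $u=\frac12hH(y)I$, where
$$
I=\int_0^1\frac{H(y+ht)}{H(y)}\,dt=\int_0^1(1-t)\prod_{l\ge2}(1-\beta_lt)\,dt .
$$
Also $rp'/p=1-2y(1+\beta)/h$. Therefore
$$
-\frac{rs'}s=\frac{rp}u+\frac{rp'}p=1+\frac{2y\theta}h,\qquad \theta=\frac1I-1-\beta .
$$
The inequalities $(1-t)^{\beta_l}\le1-\beta_lt\le e^{-\beta_lt}$ and $e^\beta\ge1+\beta+\beta^2/2$ give
$$
\frac1{2+\beta}\le I\le\frac{\beta-1+e^{-\beta}}{\beta^2}\le\frac{1+\beta}{1+(1+\beta)^2}.
$$
So $1/(1+\beta)\le\theta\le1$, which proves $s'<0$ and $L\le c\le1$. The range of $s$ follows from $s\sim u(0)/(p'(0)r)$ at $0$ and $s\sim(1-r)/2$ at $1$.

Evaluating the equation $4yH_{yy}+2(n+2)H_y+k^2H=0$ at $y=1$ gives
$$
\frac\beta h\le\sum_{l\ge2}\frac1{\kappa_l^2-1}=-\frac{H_{yy}(1)}{2H_y(1)}=\frac{n+2}4 .
$$
This is less than $14$ when $n\le47$. In that case
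$$
\frac h{cy}=\frac hy+2\theta\ge h+\frac2{1+14h}>\frac23,
$$
because $42h^2-25h+4$ has negative discriminant. ∎

## 3. The calibration identity

By Lemma 1 the profiles are functions of $s$, and $s\partial_s=-cr\partial_r=-2cy\partial_y$. Put
$$
g=f-sf_s=\frac{(1-c)A+2cyA_y}r,\qquad d=2G-sG_s=2(G+cyG_y),\qquad \alpha=\frac{1+(m-1)G}m. \tag{9}
$$

Let $U$ be smooth and $P=|\nabla U|$. Where $U>0$ and $P>0$, evaluate the profiles at $s=U/P$ and set
$$
\begin{gathered}
F=Pf,\qquad X=bP\nabla U+G\,(\Delta U\,\nabla U-D^2U\,\nabla U),\\
\mathcal D=|D^2U|^2-k^2P^2-|\nabla F|^2+q^2F^2+\operatorname{div}X .
\end{gathered} \tag{10}
$$
In an orthonormal frame with first vector $\nabla U/P$, write
$$
\frac{D^2U}P=\begin{pmatrix}\xi&\zeta^{\mathsf T}\\ \zeta&T\end{pmatrix},\qquad \eta=\operatorname{tr}T,\qquad \hat\xi=\xi+\frac{p'}p,\qquad \hat\eta=\eta+\frac mr .
$$

**Lemma 2.** *At such points,*
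$$
\frac{\mathcal D}{P^2}=(1-g^2)\hat\xi^2+d\,\hat\xi\hat\eta+\alpha\hat\eta^2+(2-g^2-d)|\zeta|^2+(1-G)\Big(|T|^2-\frac{\eta^2}m\Big).
$$

*Proof.* Put $\sigma=1-s\xi$. Then
$$
\nabla s=(\sigma,-s\zeta),\qquad \nabla F=P(f\xi+f_s\sigma,\ g\zeta),\qquad \operatorname{div}(P\nabla U)=P^2(2\xi+\eta).
$$
The field $\Delta U\,\nabla U-D^2U\,\nabla U$ equals $P^2(\eta,-\zeta)$. Its divergence is
$$
(\Delta U)^2-|D^2U|^2=P^2(2\xi\eta+\eta^2-2|\zeta|^2-|T|^2).
$$
Hence $\mathcal D/P^2$ is the sum of the last two terms in the lemma and
$$
Q=\xi^2+\frac{1-G}m\eta^2-k^2+q^2f^2-(f\xi+f_s\sigma)^2+(b+G\eta)(2\xi+\eta)+(b_s+G_s\eta)\sigma .
$$
For fixed $s$, this is a polynomial of degree two in $(\xi,\eta)$, with leading part $(1-g^2)\xi^2+d\,\xi\eta+\alpha\eta^2$. It remains to show that $Q$ and its gradient vanish at $(\xi,\eta)=(-p'/p,-m/r)$.

At that point $\sigma=-s'$, so $\sigma\partial_s=-\partial_r$. With (6), this gives
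$$
f\xi+f_s\sigma=-\frac{\phi'}p,\qquad b+G\eta=B,\qquad b_s+G_s\eta=\frac{B'-mG/r^2}{s'}=-\frac{2f_s\phi'}p .
$$
Consequently, by the definition of $B$, by (6), and by (1), respectively,
$$
\begin{aligned}
Q_\xi&=-\frac{2p'}p+\frac{2f\phi'}p+2B=0,\\
Q_\eta&=B-\frac2r-G'-\Big(\frac{2p'}p+\frac{m-2}r\Big)G=0,\\
p^2Q&=(p')^2-\Big(k^2-\frac m{r^2}\Big)p^2-(\phi')^2+q^2\phi^2-r^{-m}(r^mp^2B)'=0 .
\end{aligned}
$$
This proves the identity. ∎

## 4. The signs of the Taylor coefficients

By Section 2, $A$ and $G$ are analytic functions of $y$ in the disk $|y|<\kappa_2^2$, which contains $[0,1]$.

**Proposition 3.** *Let $n\ge2$. In powers of $y$, all Taylor coefficients of $A$ are nonnegative, and all nonconstant Taylor coefficients of $G$ are nonpositive.*

*Proof.* **Step 1: the function $A$.** The Wronskian $v_0'v_1-v_0v_1'$ vanishes at $0$ and $1$, so $\int_0^1(V_1-V_0)v_0v_1=0$. Since $V_1-V_0$ is strictly increasing, it is positive on $[1,\infty)$. Sturm comparison from the common zero $r=1$ gives $\kappa_l\le\rho_l$. Hence every factor in
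$$
A=A(0)\prod_{l\ge2}\frac{1-y/\rho_l^2}{1-y/\kappa_l^2}
$$
has nonnegative coefficients, and so does $A$.

**Step 2: the function $Z$ at the zeros of $v_1$.** We claim that
$$
Z(\kappa)\ge0\quad\text{and}\quad Z(\kappa)\ge\kappa Z'(\kappa)\qquad\text{for }\kappa=\kappa_l,\ l\ge2. \tag{11}
$$
Let $W(x)=x(J_\nu^2+J_{\nu+1}^2)-mJ_\nu J_{\nu+1}$ and $\tau(x)=-J_\nu/J_{\nu+1}$. The relations $J_\nu'=\frac\nu xJ_\nu-J_{\nu+1}$ and $J_{\nu+1}'=J_\nu-\frac{\nu+1}xJ_{\nu+1}$ give
$$
E_0(\rho_l)=\frac{W(q_l)}{W(q)},\qquad E_1(\kappa_l)=\frac{W(k_l)}{W(k)},
$$
and
$$
W_x=\frac mxJ_\nu J_{\nu+1},\qquad \tau_x=1+\tau^2+\frac{m\tau}x=\frac W{xJ_{\nu+1}^2}.
$$
On $[q_l,k_l)$ the function $\tau$ increases from $0$ to $\infty$. If $x_l(\tau)$ is its inverse there, then
$$
\log\frac{W(q_l)}{W(k_l)}=\int_0^\infty\frac{m\tau\,d\tau}{\big((1+\tau^2)x_l(\tau)+m\tau\big)^2}.
$$
By interlacing, $x_l\ge x_1$, so the integral is largest for $l=1$. Thus $E_0(\rho_l)\le E_1(\kappa_l)$.

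If $n\ge3$, then $E_0$ is nondecreasing, so $E_0(\kappa_l)\le E_0(\rho_l)\le E_1(\kappa_l)$. Also $Z'(\kappa_l)\le0$ by (3). This proves (11).

If $n=2$, then $Z'>0$, so $Z(\kappa)>0$. Here $E_1$ increases, $E_0$ decreases, and $v_0^2\le E_0/q^2$. We use the tabulated values [1, Chapter 9], rounded to five decimals:
$$
\begin{gathered}
q=2.40483,\quad k=3.83171,\quad k_2=7.01559,\\
J_1(q)=0.51915,\quad J_0(k)=-0.40276,\quad J_0(k_2)=0.30012,\\
J_0(4.4)=-0.34226,\quad J_1(4.4)=-0.20278 .
\end{gathered}
$$
Since $E_0(x/q)=\big(W(x)+J_0(x)^2/(2x)\big)/W(q)$, they give $q\kappa_2>4.4$, $E_1(\kappa_2)>1.016$ and $E_0(4.4/q)<0.989$. Therefore
$$
Z(\kappa)-\kappa Z'(\kappa)=E_1(\kappa)-E_0(\kappa)-\frac{v_0(\kappa)^2}{2\kappa^2}>1.016-0.989\Big(1+\frac1{2\cdot4.4^2}\Big)>0 .
$$

**Step 3: residues.** The function
$$
\Psi=\frac Z{v_1^2}=\frac1m\Big(\frac{(v_1')^2}{v_1^2}+V_1-\frac{E_0}{v_1^2}\Big)
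$$
is even and meromorphic in $r$. Its only possible poles are $0$ and $\pm\kappa_l$ with $l\ge2$.

Put $\vartheta=(2\nu+3)\pi/4$ and consider the circles $k|r|=\vartheta+N\pi$ for large integers $N$. On their right halves, $|\cos(kr-\vartheta)|$ is at least a fixed multiple of $e^{k|\operatorname{Im}r|}$. Hankel's asymptotic formulas [8, §10.17] therefore give, uniformly there,
$$
m\Psi=\frac{k^2}{\cos^2(kr-\vartheta)}+O\big(N^{-1}+e^{-2(k-q)|\operatorname{Im}r|}\big).
$$
By evenness, the mean of $|\Psi|$ over these circles tends to zero. So for each integer $j\ge0$, the residues of $r^{-2j-1}\Psi$ sum to zero.

At $\kappa=\kappa_l$ we have $v_1=v_1''=0$. Hence $v_1^{-2}=v_1'(\kappa)^{-2}(r-\kappa)^{-2}+O(1)$, and the residue at each of $\pm\kappa$ is $(r^{-2j-1}Z)'(\kappa)/v_1'(\kappa)^2$. The coefficient of $y^j$ in the Laurent series of $\Psi$ at $0$ is therefore
$$
2\sum_{l\ge2}\frac{(2j+1)Z(\kappa_l)-\kappa_lZ'(\kappa_l)}{\kappa_l^{2j+2}\,v_1'(\kappa_l)^2}.
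$$
Every term is nonnegative by (11). Now (4) reads
$$
G=\frac12-\frac{A^2}{2y}-y\Psi,
$$
so every positive power of $y$ has a nonpositive coefficient in $G$. ∎

## 5. The gap between the two Bessel zeros

**Lemma 4.** *For $2\le n\le47$, we have $\gamma\ge\frac43m$ and $\gamma\ge\frac54(m+3)$.*

*Proof.* First let $n=47$. Put $t_N=xJ_{N/2+1}(x)/J_{N/2}(x)$. The three-term recurrence gives
$$
\frac{xJ_{N/2-1}(x)}{J_{N/2}(x)}=N-t_N,\qquad t_{N-2}=\frac{x^2}{N-t_N}.
$$
Suppose $0<x<j_{N/2,1}$. By interlacing, $x<j_{N/2-1,1}$ if and only if $t_N<N$.

Both $J_\mu$ and $J_\mu'$ are positive on $(0,\mu)$ [8, §10.21(i)]. So for $0<x<38$ we have $x<j_{77/2,1}$ and $0<t_{77}<39$. Run the recurrence downward, rounding up in one column and down in the other.

| $N$ | upper bound for $t_N$ at $x^2=851.2$ | lower bound for $t_N$ at $x^2=789.86$ |
|---|---|---|
| 77 | 39 | 0 |
| 75 | 22.4000 | 10.2579 |
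| 73 | 16.1826 | 12.2000 |
| 71 | 14.9814 | 12.9911 |
| 69 | 15.1950 | 13.6161 |
| 67 | 15.8201 | 14.2615 |
| 65 | 16.6316 | 14.9769 |
| 63 | 17.5983 | 15.7899 |
| 61 | 18.7482 | 16.7307 |
| 59 | 20.1459 | 17.8421 |
| 57 | 21.9076 | 19.1909 |
| 55 | 24.2560 | 20.8907 |
| 53 | 27.6868 | 23.1567 |
| 51 | 33.6268 | 26.4669 |
| 49 | 48.9951 | 32.1956 |
| 47 | | 47.0031 |

The upper bounds give $t_N<N$ down to $N=49$, so $k^2>851.2$. In particular, all denominators used for the lower bounds are positive. The last entry gives $t_{47}>47$, so $q^2<789.86$. Thus for $n=47$ we have $\gamma>61.34$, and the difference $\delta_*=k-q$ exceeds $1$.

Elbert [7] proved that $\nu\mapsto j_{\nu,1}$ is concave on $[0,\infty)$. Hence $k-q$ is nonincreasing in $n$, and $\gamma\ge\delta_*(k+q)$ for $n\le47$. The right side is concave in $n$. It exceeds $6$ at $n=2$ and $61.34$ at $n=47$. So it dominates the affine functions $\frac43m$ and $\frac54(m+3)$ at both endpoints, and therefore in between. ∎

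By (8), Lemma 4 says exactly that
$$
4M\ge\frac{m-9}9,\qquad 0<A_{yyy}(1)\le6M. \tag{12}
$$

## 6. Positivity of the quadratic form

**Proposition 5.** *For $2\le n\le47$, the expression in Lemma 2 is nonnegative.*

*Proof.* The main point is the inequality $d^2\le4\alpha(1-g^2)$.

**Step 1: an upper bound for $d^2/(4\alpha)$.** By Proposition 3, $G$ is nonincreasing and concave in $y$. With (7), this gives
$$
0\le-G_y\le G/h\le\tfrac13 .
$$
In particular $0<\alpha\le1$. The function $-(yG)_y$ is convex in $y$, and its integral over $[y,1]$ is $yG$. The trapezoid inequality gives $yG\le\frac h2\big(\frac13-G-yG_y\big)$, that is,
$$
G+LyG_y\le L/3 .
$$
Since $c\ge L$, it follows that $d/2=G+cyG_y\le\min(G,L/3)$. Since $cy\le\frac32h$, we also have $d/2\ge-G/2\ge-L/3$. Thus $\delta=|d|/2$ satisfies $\delta\le\min(G,L/3)$, and
$$
\frac{d^2}{4\alpha}\le\frac{m\delta^2}{1+(m-1)\delta}\le RL^2,\qquad R=\frac m{9+3(m-1)L}. \tag{13}
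$$

**Step 2: a lower bound for $1-g^2$.** By Proposition 3, $A$ is nondecreasing and convex in $y$. So (8) gives $0\le A_y\le\frac12$ and $A\ge\frac{1+y}2\ge\sqrt y$. In particular $2yA_y\le A$. The expression for $g$ in (9) is therefore nonnegative and nonincreasing in $c\in[L,1]$. Evaluating it at $c=L$ yields
$$
g^2\le(1-L^2)S^2,\qquad S=A+hA_y .
$$
Here $S(1)=1$, $S_y=hA_{yy}$, and $S\ge\sqrt y$.

The Taylor coefficients of $A_{yy}/M$ are probability weights. Their mean exponent is $A_{yyy}(1)/M$, which is at most $6$ by (12). The weighted arithmetic–geometric mean inequality gives $A_{yy}\ge My^6$. Hence
$$
1-S^2\ge M\int_y^12(1-t)\,t^{13/2}\,dt\ge Mh^2\big(1-\tfrac23h\big)^{13/2}\ge Mh^2y^{13/3}.
$$
The second inequality is Jensen's, for the probability density $2(1-t)/h^2$ on $[y,1]$. The third uses $y^{2/3}\le1-\frac23h$. Since $(1-L^2)h^2=4yL^2$, we conclude that
$$
1-g^2\ge L^2+(1-L^2)(1-S^2)\ge\big(1+4My^{16/3}\big)L^2. \tag{14}
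$$

**Step 3: comparison of (13) and (14).** We show that $R-1\le4My^{16/3}$, regarding $R$ and $y=(1-L)/(1+L)$ as functions of $L$. Since $M>0$, we may assume $R>1$. This means that $m>9$ and $L$ lies in the interval $\big[0,\frac{m-9}{3(m-1)}\big)$. On that interval
$$
1-L^2\ge\frac{8(m^2-9)}{9(m-1)^2}\ge\frac{8m}{9(m-1)}.
$$
Using also $R^2\ge4(R-1)$, we get
$$
\partial_L\log\frac{R-1}{y^{16/3}}=-\frac{3(m-1)}m\,\frac{R^2}{R-1}+\frac{32}{3(1-L^2)}\le-\frac{12(m-1)}m+\frac{12(m-1)}m=0 .
$$
At $L=0$ the quotient equals $(m-9)/9$, which is at most $4M$ by (12). This proves $d^2\le4\alpha(1-g^2)$.

So the form in $(\hat\xi,\hat\eta)$ is nonnegative. As in [10], the sign of the next coefficient follows: $d\le(1-g^2)+\alpha\le2-g^2$. Finally, $G\le\frac13$ and $|T|^2\ge\eta^2/m$. ∎

## 7. Proofs of the theorem and the corollary

*Proof of the theorem.* Extend $f$ and $G$ evenly, and $b$ oddly, to $s\in\mathbb R$. For $(z,w)\in\mathbb R\times\mathbb R^n$ with $w\ne0$, put $s=z/|w|$ and consider the three maps
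$$
|w|f(s),\qquad |w|b(s),\qquad G(s)w .
$$
We claim that they extend to Lipschitz maps on $\mathbb R\times\mathbb R^n$. They are positively homogeneous of degree one, so it suffices to check this locally, away from the origin.

Near $r=1$, the function $s$ is a smooth coordinate, the profiles are smooth, and $b$ vanishes at $s=0$ by (7). So the extended profiles are locally Lipschitz on $\mathbb R$. This settles all points with $w\ne0$.

Near $r=0$, the function $1/s$ is a smooth coordinate, and $f/s$, $b/s$ and $G$ are smooth. So near a point $(z,0)$ with $z\ne0$, the three maps are $|z|$, $z$ and $w$ times smooth functions of $|w|/|z|$. This proves the claim. At $w=0$, the first map is a constant multiple of $|z|$ and the third vanishes.

Now let $U\in C_c^\infty(\Omega)$. By the claim, $F$ and $X$ in (10) are defined on all of $\mathbb R^n$, are Lipschitz, and have compact support in $\Omega$. In particular $F\in H_0^1(\Omega)$ and $\int\operatorname{div}X=0$. Moreover $\mathcal D\ge0$ almost everywhere:

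- On $\{U>0,\ P>0\}$ this is Proposition 5.
- On $\{U<0,\ P>0\}$ it follows because replacing $U$ by $-U$ changes neither $F$ nor $X$.
- The set $\{U=0,\ P>0\}$ is a smooth hypersurface, so it has measure zero.
- On $\{P=0\}$ we have $X=0$ and $F=C|U|$ for a constant $C$. A Lipschitz function has zero gradient almost everywhere on its zero set. Hence $\operatorname{div}X=0$ and $\nabla F=C\nabla|U|=0$ almost everywhere there, and $\mathcal D=|D^2U|^2+q^2F^2\ge0$.

Integrating and using $\int|D^2U|^2=\int(\Delta U)^2$, we obtain
$$
\int(\Delta U)^2-k^2\int|\nabla U|^2\ \ge\ \int|\nabla F|^2-q^2\int F^2 .
$$
Both eigenvalues scale in the same way, and $\lambda_1(\Omega)>0$ because $|\Omega|<\infty$. So we may dilate $\Omega$ to make $\lambda_1(\Omega)=q^2$. The right side is then nonnegative. By density, $\Lambda_1(\Omega)\ge k^2$, which is the asserted inequality.

On the unit ball, $\lambda_1=q^2$ and $u(|x|)$ has buckling quotient $k^2$. So equality holds for balls. ∎

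*Proof of the corollary.* We follow [5] and use three published results.

(a) The Faber–Krahn inequality $\lambda_1(\Omega)\ge\lambda_1(\Omega^*)$ holds, with equality only if $\Omega$ agrees with a ball up to a null set (see [4]).

(b) The first buckling eigenvalue of a ball is simple [6].

(c) A function $U\in H^2(\mathbb R^n)$ lies in $H_0^2(\Omega)$ if and only if, on $\Omega^c$, it vanishes outside a set of zero $H^2$ capacity and its gradient vanishes outside a set of zero $H^1$ capacity. Quasicontinuous representatives are understood [2, Section 9.1].

The inequality follows from the theorem and (a). Suppose equality holds. By (a), $\Omega$ agrees almost everywhere with a ball, which we take to be $\Omega^*$. Since $\Omega$ is open, $\Omega\subset\Omega^*$. By Rellich compactness, $\Lambda_1(\Omega)$ has a minimizer, and this is also a minimizer for $\Omega^*$. By (b), it is a multiple of a translate and dilate of $u(|x|)$, so it vanishes nowhere in $\Omega^*$. By (c), $\Omega^*\setminus\Omega$ has zero $H^2$ capacity.

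Conversely, a set of zero $H^2$ capacity has zero $H^1$ capacity and zero measure. By (c), removing such a relatively closed set from a ball changes neither $H_0^2$ nor the volume. ∎
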